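\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The distribution function of fractons for every spin:\\ Farey rods and a devil's staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the normalizable lowest-Landau-level states of fractons, taken as self-dual charge-flux particles with any spin $0<s<1$ and any number $r$ of internal energy levels. With $h=2-2s$, the statistical weight is exactly that of a gas of hard rods of lengths $hN$ centred at Farey fractions $D/N$. We prove that the thermodynamic limit exists and has a distribution function $n=1/({\cal Y}-h)$. For $r=1$ and $1\le h<2$ it reduces to the fractal distribution function of da Cruz, which is that of Haldane and Wu.

In general the equation of state is not continuous in the spin. We prove that it jumps exactly on a set of rational spins, and that this set meets every interval of $h$ longer than $1/r$. For infinitely many levels we obtain a devil's staircase, discontinuous on a dense set of rational spins and continuous at every irrational one.
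\\
keywords: Fractal distribution function; fractal von Neumann entropy; fractons; exclusion statistics; Farey series; devil's staircase.
\end{abstract}
\maketitle

Fractons, their classes $h$, the fractal distribution function, the fractal von Neumann entropy and their relation to Farey series were reviewed by da Cruz\cite{R1}. His starting point is a postulated number of states for $N$ particles in $G$ orbitals,
\begin{equation}\label{old1}
{\cal W}=\binom{G+(N-1)(h-1)}{N},\qquad 1<h<2,
\end{equation}
which leads to the occupation number
\begin{equation}\label{old2}
n=\frac{1}{{\cal Y}-h},\qquad \xi=({\cal Y}-1)^{h-1}({\cal Y}-2)^{2-h},\qquad \xi=e^{(\epsilon-\mu)/KT}.
\end{equation}
This is the exclusion statistics of Haldane and Wu\cite{R2} with parameter $2-h$. It has been derived for anyons in the lowest Landau level\cite{R3}, and extended to several species\cite{R4} and to a negative parameter\cite{R5}. Each of these laws is analytic in its statistics parameter. For an attractive contact interaction, however, some of the holomorphic wave functions cannot be normalized, as Doroud, Tong and Turner observed\cite{R6}.

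Here we count the normalizable ones, for every spin and any set of internal levels. Theorem 1 generalizes Eq.(\ref{old1}) and Theorem 2 generalizes Eq.(\ref{old2}). Theorem 3, the main result, shows that the resulting law can jump on a dense set of rational spins. We use $h=2-2s$ only as a label of the spin and make no claim about the dimension of quantum paths.

Consider $N$ fractons on a sphere, with stereographic coordinates $z_i$, $i\in I=\{1,\dots,N\}$. Each has internal levels $\epsilon_1\le\epsilon_2\le\cdots$, and their number is $r\le\infty$. They may be flavours, or the transverse subbands of a heterojunction. We put
\[
x_\alpha=e^{-(\epsilon_\alpha-\epsilon_1)/KT},\qquad X=\sum_\alpha x_\alpha<\infty,\qquad \xi=e^{(\epsilon_1-\mu)/KT}.
\]
Up to a one-body factor, the wave function is $\Delta^{-h}P$. Here $\Delta=\prod_{i<j}(z_i-z_j)$, and $P$ is {\it symmetric}, that is, invariant under permutations of the pairs $(z_i,\alpha_i)$. An exchange gives the phase $e^{-i\pi h}=e^{2\pi is}$, so $0<h<2$ covers every non-bosonic spin. The {\it content} of a state is the number of particles in each level. In a {\it weighted dimension}, each basis state of definite content is counted with weight $\prod_i x_{\alpha_i}$.

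On the set $\Omega$ of $N$ distinct points of ${\mathbb C}\setminus\{0\}$ we introduce, for real $a<b$, the weights
\begin{equation}\label{weight}
w_{a,b}=|\Delta|^{-2h}\prod_i|z_i|^{-2a-2}(1+|z_i|^2)^{a-b}.
\end{equation}
The physical norm is $\|P\|^2=\int|P|^2w_{-1,G}$, with Lebesgue measure and a sum over the labels. It describes a uniform field with $G$ one-particle orbitals. If $G+h(N-1)$ is not an integer, the unquantized part of the flux passes through the north pole. The kinetic energy is the closed quadratic form
\begin{equation}\label{ham}
\langle P,HP\rangle=\frac{\hbar\omega_c}{G+1}\sum_i\Bigl\|(1+|z_i|^2)\frac{\partial P}{\partial\bar z_i}\Bigr\|^2
\end{equation}
on its maximal domain. This is the Pauli Hamiltonian of charge-flux particles, with the self-dual contact interaction of Jackiw and Pi\cite{R7,R6}. Its zero modes are the holomorphic $P$ of finite norm.

We shall use H\"ormander's estimate\cite{R8} in the following form. Let $w=e^{-\varphi}$, where $\varphi-\kappa\sum_i\ln(1+|z_i|^2)$ is plurisubharmonic on $\Omega$ and $\kappa>0$. Whenever the right side below is finite, there is a $u$ with $\bar\partial u=\bar\partial F$ and
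\begin{equation}\label{hor}
\int|u|^2w\le\frac1\kappa\sum_i\int(1+|z_i|^2)^2\Bigl|\frac{\partial F}{\partial\bar z_i}\Bigr|^2w .
\end{equation}
We take the solution of least norm. It is linear in $F$ and inherits the permutation symmetries common to $F$ and $w$. For $w=w_{-1,G}$ we have $\kappa=G+1$, so $H\ge\hbar\omega_c$ on the complement of the zero modes, for every $N$. As in Ref.\cite{R3}, we let $\omega_c\to\infty$ first and study the statistical mechanics of the zero modes.

For $S\subset I$, let ${\rm ord}_SP$ be the order of vanishing of $P$ where the points $z_i$, $i\in S$, coincide. For a monomial $z^\lambda$ put
\[
f_\lambda(S)=\sum_{i\in S}\lambda_i-h\binom{|S|}{2}.
\]
The following is a case of the known description of multiplier ideals of hyperplane arrangements\cite{R9}.

\medskip\noindent{\bf Lemma 1}: {\it A holomorphic $P$ on $\Omega$ is square integrable against $w_{a,b}$ if and only if it is a Laurent polynomial such that
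\begin{equation}\label{C}
{\rm ord}_SP>h\binom{|S|}{2}-|S|+1\qquad(|S|\ge2),
\end{equation}
and every monomial $z^\lambda$ of $P$ obeys
\begin{equation}\label{B}
f_\lambda(S)>a|S|,\qquad f_\lambda(I)-f_\lambda(I\setminus S)<b|S|\qquad(S\ne\emptyset).
\end{equation}}

{\it Proof.} The weight is bounded below by a product of powers of $|z_i|$ and $1+|z_i|^2$. Hence a square integrable $P$ extends across the diagonals and has power growth at $0$ and $\infty$, so it is a Laurent polynomial.

Locally on $({\mathbb P}^1)^N$ the measure is comparable to a product of factors $|\ell|^{-2c}$ with $\ell$ linear. The exponents $c$ are $h$ for $z_i=z_j$, $a+1$ for $z_i=0$, and $1-b-h(N-1)$ for $z_i=\infty$. Blowing up the irreducible flats makes the arrangement normal crossing\cite{R9}. Integrability therefore holds exactly when, on each such flat, the order of $P$ plus the codimension exceeds the sum of the exponents of the hyperplanes containing it. On these flats the points of a set $S$ coincide, or are all at $0$, or are all at $\infty$. The three cases give Eq.(\ref{C}) and the two parts of Eq.(\ref{B}). $\Box$

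\medskip
Let $V_N(a,b)$ be the space of symmetric Laurent polynomials obeying Eqs.(\ref{C}) and (\ref{B}), and let $W_N(a,b)$ be its weighted dimension, with $W_0=1$. Taking $|S|=1$ shows that $a<\lambda_i<b+h(N-1)$, so $W_N$ is finite. The statistical weight of the fractons is $W_N(-1,G)$.

We compute it by cutting the interval $(a,b)$. A similar ordering of weights by slope occurs for Hall algebras\cite{R10}, and factorization of related Hodge numbers is known for conformal blocks\cite{R11}. Our argument is direct and allows irrational $h$.

\medskip\noindent{\bf Lemma 2}: {\it If $a<\sigma<b$ and $\sigma\notin{\mathbb Q}+h{\mathbb Q}$, then
\begin{equation}\label{split}
W_N(a,b)=\sum_{N_1+N_2=N}W_{N_1}(a,\sigma)\,W_{N_2}(\sigma+hN_1,\,b+hN_1).
\end{equation}
The inequality $\le$ remains true if Eq.(\ref{B}) is imposed with any $h\ge0$ and Eq.(\ref{C}) with any other value $h'$.}

{\it Proof.} We first prove $\le$. Put $v(\lambda)=\min_S[f_\lambda(S)-\sigma|S|]$, where $S$ may be empty. The minimizing set is unique. Indeed, two minimizers of different sizes would put $\sigma$ in ${\mathbb Q}+h{\mathbb Q}$. Two of the same size would have a larger minimizer as their union, because
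\[
f_\lambda(S\cup S')+f_\lambda(S\cap S')\le f_\lambda(S)+f_\lambda(S').
\]

Filter $V_N(a,b)$ by the least value $v(P)$ of $v$ on the monomials of $P$. Let $P_S$ be the sum of the terms with $v(\lambda)=v(P)$ and minimizer $S$, and put $N_1=|S|$. If $P_S\ne0$, it is the whole component of $P$ of lowest degree in the variables $z_S$. It therefore inherits Eq.(\ref{C}) for subsets of $S$ and for subsets of $I\setminus S$.

For nonempty $U\subset S$ and $U'\subset I\setminus S$, uniqueness of the minimizer gives
\[
f_\lambda(S)-f_\lambda(S\setminus U)<\sigma|U|,\qquad f_\lambda(U')>(\sigma+hN_1)|U'| .
\]
Together with Eq.(\ref{B}) for $P$, this says that
\[
P_S\in V_{N_1}(a,\sigma)\otimes V_{N_2}(\sigma+hN_1,b+hN_1).
\]
By symmetry, the $P_S$ with $S=\{1,\dots,N_1\}$ determine all the others. Different values of $v(P)$ involve disjoint sets of monomials. So the associated graded space embeds, content by content, in the direct sum over $N_1$ of these tensor products. This argument does not need $h'=h$.

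For the reverse inequality, fix the total content. Since Eq.(\ref{B}) is strict, there is a small $\delta>0$ such that replacing $\sigma$ by $\sigma-\delta$ in the first factors and by $\sigma+\delta$ in the second changes none of the spaces. For large $R$, let $w^R$ be the weight (\ref{weight}) with its one-body factor replaced by
\[
|z|^{-2a-2}\,(1+R^2|z|^2)^{a-\sigma+\delta}\,(1+|z|^2)^{-2\delta}\,(1+|z|^2/R^2)^{\sigma+\delta-b}.
\]
For each $R$ it is comparable to $w_{a,b}$, and Eq.(\ref{hor}) applies with $\kappa=2\delta$.

Consider the region where $|z_i|\le1/2$ for $i\in S$ and $|z_j|\ge2$ for $j\notin S$. There $|z_i-z_j|$ is comparable to $|z_j|$. So, with constants independent of $R$, the weight $w^R$ is comparable to a power of $R$ times
\begin{equation}\label{prod}
w_{a,\sigma-\delta}(Rz_S)\;w_{\sigma+\delta+hN_1,\,b+hN_1}(z_{I\setminus S}/R).
\end{equation}
Let $\chi$ be smooth, equal to $1$ for $|z|\le1/4$ and to $0$ for $|z|\ge1/2$. For $Q$ in the tensor product with index $N_1$, put
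\[
F_Q=\gamma\,Q(Rz_S,z_{I\setminus S}/R)\prod_{i\in S}\chi(z_i)\prod_{j\notin S}\chi(1/z_j).
\]
Here $\gamma$ cancels the powers of $R$ that appear in the norm on passing to the variables of Eq.(\ref{prod}). By Lemma 1, $Q$ has a finite norm $\|Q\|$ for the product weight in those variables.

By dominated convergence, $\int|F_Q|^2w^R\ge c\|Q\|^2$ for large $R$, with $c>0$ independent of $R$. The right side of Eq.(\ref{hor}) is $o(\|Q\|^2)$ as $R\to\infty$. This is because $\bar\partial F_Q$ is supported where a rescaled variable of $S$ has modulus at least $R/4$, or one outside $S$ has modulus at most $4/R$. Both estimates are uniform in $Q$, since the spaces are finite dimensional.

Choose one $Q$ for each $N_1$, and let $F$ be the symmetric function obtained by summing the $F_Q$ over all sets $S$. The terms have disjoint supports. For large $R$, the solution $u$ of Eq.(\ref{hor}) thus has smaller norm than $F$ whenever $F\ne0$. Then $F-u$ is a nonzero element of $V_N(a,b)$. This is a linear injection of the direct sum into $V_N(a,b)$. $\Box$

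\medskip
For integers $N\ge1$ and $D$, the {\it rod} $(N,D)$ is the closed interval of length $hN$ centred at $D/N$. Modulo integers, the centres of rods with at most $N$ particles form the Farey series $F_N$. The weight $c_{N,D}$ of the rod is the weighted dimension of the symmetric Laurent polynomials in $N$ particles, homogeneous of degree $D$, that obey Eq.(\ref{C}) and whose monomials satisfy
\begin{equation}\label{rod}
\sum_{i\in S}\lambda_i\ge|S|\frac DN-\frac h2|S|(N-|S|)\qquad\mbox{for all }S\subset I.
\end{equation}
It is found by finite linear algebra. Multiplication by $z_1\cdots z_N$ shows that $c_{N,D+N}=c_{N,D}$.

\medskip\noindent{\bf Theorem 1}: {\it For $0<h<2$ and any internal levels, the statistical weight is
\begin{equation}\label{new1}
W_N(-1,G)=\sum\prod_l c_{N_l,D_l}.
\end{equation}
The sum runs over all families of pairwise disjoint rods $(N_l,D_l)$, with $\sum_lN_l=N$, that lie in the open interval $(-1-h/2,\;G+hN-h/2)$.}

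{\it Proof.} The numbers $(p-he)/j$, with integers $p$, $0\le e\le\binom N2$ and $1\le j\le N$, form a discrete set $\Sigma$. By Lemma 2, cut $(-1,G)$ into cells containing at most one point of $\Sigma$ each.

Suppose a cell holds $N_l\ge1$ particles and the earlier cells hold $N'$. Divide the left sides of Eq.(\ref{B}) for this cell by $|S|$ and subtract $hN'$. The results belong to $\Sigma$. Taking $S$ to be all $N_l$ particles shows that the cell contains a point $\tau\in\Sigma$. It also shows that the polynomial is homogeneous, of a degree $D_l$ given by
\[
\tau=\frac{D_l}{N_l}-\frac h2(N_l-1)-hN'.
\]
The remaining conditions reduce to Eq.(\ref{rod}), so the cell contributes $c_{N_l,D_l}$.

The ends of this rod are $\tau+hN'-h/2$ and $\tau+h(N'+N_l)-h/2$. Hence the numbers $\tau$ increase strictly within $(-1,G)$ exactly when the rods are disjoint, ordered, and inside the stated interval. $\Box$

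\medskip
To pass to the thermodynamic limit, let $Z_M(t)$, $M\ge1$, be the generating function in $t^N$ of the weighted dimensions of the symmetric polynomials that obey Eq.(\ref{C}) and have degree less than $M$ in each variable. We claim that
\begin{equation}\label{ZM}
[t^N]Z_M=W_N(-1,\,M-h(N-1)).
\end{equation}
Eq.(\ref{B}) with $|S|=1$ gives the bounds on the degrees. Conversely, every monomial of a polynomial has degree at least ${\rm ord}_SP$ in $z_S$, so Eq.(\ref{C}) implies the first part of Eq.(\ref{B}). The second part follows in the same way after $z\to1/z$.

By Theorem 1, $Z_M$ is the partition function of the rods in the fixed interval
\[
J_M=(-1-h/2,\,M+h/2)\subset(-2,M+1).
\]
It is a polynomial in $t$, because the rods fit only if
\begin{equation}\label{fit}
h(N-1)<M+1 .
\end{equation}

\medskip\noindent{\bf Lemma 3}: {\it For every $t>0$ there is a number $A=A(t)$ such that, for all $M$,
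\begin{equation}\label{bracket}
A^M\le Z_M(t)\le A^{M+3}.
\end{equation}
Moreover, $\ln A$ is a convex, continuously differentiable function of $\ln t$.}

{\it Proof.} Coefficient by coefficient,
\begin{equation}\label{mult}
Z_{M+M'}\le Z_MZ_{M'}\le Z_{M+M'+3}.
\end{equation}
The first inequality is the last statement of Lemma 2, with $h=0$ in Eq.(\ref{B}) and an irrational cut in $(M-1,M)$. The second holds because $J_M$ and $J_{M'}+M+3$ are disjoint subsets of $J_{M+M'+3}$. Fekete's lemma gives $A=\lim Z_M^{1/M}$ and Eq.(\ref{bracket}). Convexity passes to the limit.

Let $\rho_-\le\rho_+$ be the one-sided derivatives of $\ln A$ with respect to $\ln t$. Put $m_M(N)=A^{-M}t^N[t^N]Z_M$, a measure with total mass in $[1,A^3]$, and fix $\delta>0$. The upper bound in Eq.(\ref{bracket}) at nearby values of $t$, with Markov's inequality, shows that the mass of $N/M\notin[\rho_--\delta,\rho_++\delta]$ is exponentially small in $M$.

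Define $\theta$ by $e^{\theta\delta}=4A^3$. The lower bound at $te^{\pm\theta/M}$ and convexity give
\[
\sum_Nm_M(N)\,e^{\pm\theta(N/M-\rho_\pm)}\ge1 .
\]
The terms with $\pm(N/M-\rho_\pm)<-\delta$ contribute at most $1/4$. Those with $\pm(N/M-\rho_\pm)>\delta$ contribute $o(1)$, since $N/M$ is bounded. So for large $M$ the mass within $\delta$ of each of $\rho_\pm$ is at least $1/(8A^3)$.

By Eq.(\ref{mult}), $m_{M+M'+3}\ge A^{-3}\,m_M*m_{M'}$. Varying the ratio $M/M'$, we see that in a large system every interval of radius $2\delta$ centred in $(\rho_-,\rho_+)$ has mass at least $1/(64A^9)$. If $\rho_-<\rho_+$, a small $\delta$ gives arbitrarily many disjoint intervals of this kind, contradicting the bound $A^3$. Hence $\rho_-=\rho_+$, and a differentiable convex function is $C^1$. $\Box$

\medskip
Write $\rho=d\ln A/d\ln t$. We have $A\ge(1+Xt)^{1/4}>1$ and $A\to1$ as $t\to0$, so $\rho>0$. Eq.(\ref{fit}) gives $\rho\le1/h$. Thus $\ln(t/A^h)$ is a concave, non-decreasing function of $\ln t$. For $\xi>\xi_c=\inf_tA^h/t$, the equation $\xi=A^h/t$ therefore has a unique solution, and $h\rho<1$ there. Let $\Xi_G=\sum_NW_N(-1,G)\xi^{-N}$ be the grand partition function.

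\medskip\noindent{\bf Theorem 2}: {\it For $\xi>\xi_c$ and $G\to\infty$, the free energy per orbital $-KT\,G^{-1}\ln\Xi_G$ tends to ${\cal F}=KT\ln\Theta$, and $\langle N\rangle/G$ tends to $n$, where
\begin{equation}\label{new2}
n=\frac1{{\cal Y}-h},\qquad {\cal Y}=\frac{d\ln t}{d\ln A},\qquad \xi=\frac{A(t)^h}{t},\qquad \Theta=\frac1{A(t)} .
\end{equation}
The distribution function $n$ is continuous in $\xi$.}

{\it Proof.} $W_N(-1,G)$ is non-decreasing in $G$. For $t'>t$, Eqs.(\ref{ZM}) and (\ref{bracket}) with $M=\lceil G+h(N-1)\rceil$ give
\[
W_N(-1,G)\le A(t')^{G+hN+4}\,t'^{-N}.
\]
Since $A(t')^h/t'<\xi$, the sum over $N$ is geometric. Letting $t'\downarrow t$ gives $\limsup G^{-1}\ln\Xi_G\le\ln A(t)$.

For the lower bound take $M=\lfloor(G-2)/(1-h\rho+h\delta)\rfloor$ with small $\delta>0$. By the concentration of $m_M$ shown in Lemma 3, some $N$ with $|N-\rho M|\le\delta M$ has $m_M(N)\ge1/(2M)$ when $G$ is large. For this $N$ we have $M\le G+h(N-1)$, so
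\[
\Xi_G\ge\xi^{-N}[t^N]Z_M\ge \frac{A^{M-hN}}{2M}\ge\frac{A^{M(1-h\rho-h\delta)}}{2M}.
\]
Let $G\to\infty$ and then $\delta\to0$. Finally, $\ln\Xi_G$ is convex in $\ln\xi$, so its derivative converges too, and $n=-d\ln A/d\ln\xi=\rho/(1-h\rho)$. $\Box$

\medskip
For degenerate levels, the von Neumann entropy of the Gibbs state is $K(\ln\Xi_G+\langle N\rangle\ln\xi)$. Per orbital it therefore tends to
\begin{equation}\label{entropy}
{\cal S}=K(\ln A+n\ln\xi).
\end{equation}

We check these formulas in two solvable cases. First let $r$ be finite and $1\le h\le1+1/r$, with $h<2$. The pair conditions force $P=\Delta Q$ with $Q$ antisymmetric. Where $j\ge2$ particles meet, $j_\alpha$ of them in level $\alpha$, $Q$ vanishes to order at least
\[
\sum_\alpha\binom{j_\alpha}2\ge\frac{j^2}{2r}-\frac j2>\frac1r\binom j2-j+1 .
\]
So all of Eq.(\ref{C}) holds automatically. For degenerate levels and integer $G+h(N-1)$ we obtain
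\begin{equation}\label{wu}
W_N(-1,G)=\binom{r[G+(N-1)(h-1)]}{N}.
\end{equation}
For $r=1$ this is Eq.(\ref{old1}). Then $Z_M=Z_{M-1}+tZ_{M-2}$, so $A^2=A+t$ and $\Theta=({\cal Y}-2)/({\cal Y}-1)$. Eq.(\ref{new2}) becomes Eq.(\ref{old2}), and Eq.(\ref{entropy}) becomes the fractal von Neumann entropy of Ref.\cite{R1}.

The second case makes contact with the fractional quantum Hall effect. Let $r=1$ and $2/(k+1)\le h<2/k$. The monomials $(z_1\cdots z_N)^d$ with $N\le k$ give rods with integer centres. A family of these is disjoint exactly when its occupation numbers satisfy $n_d+n_{d+1}\le k$. On the other hand, Eq.(\ref{C}) forces $P$ to vanish when $k+1$ points meet. Such polynomials have a triangular basis indexed by the same occupation numbers\cite{R12}, so these rods account for all the states. This is the Read--Rezayi counting\cite{R13}. The idea that square integrability selects spaces of conformal blocks is due to Ramadas\cite{R14}.

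The transfer matrix has entries $t^{(p+q)/2}$ for $p+q\le k$, and zero otherwise. Let $U_j=U_j(y)$ be the Chebyshev polynomials of the second kind, with $y>\cos[\pi/(k+2)]$, and put $t=(U_k/U_{k+1})^2$. The identity $U_{k-l}=U_kU_l-U_{k+1}U_{l-1}$ shows that $(U_{k-p})_{p=0}^k$ is a positive eigenvector, with eigenvalue $A=U_k^{k+1}/U_{k+1}^k$. Hence
\begin{equation}
\xi=U_k^{\,(k+1)h-2}\,U_{k+1}^{\,2-kh},
\end{equation}
and the filling factor saturates at $k/(2-kh)$. For $k=1$ this is again Eq.(\ref{old2}), with ${\cal Y}=1+4y^2$.

Finally, we turn to the dependence on the spin, and write $A_h$ for $A$. Let ${\cal D}_r\subset(0,2)$ be the set of numbers
\begin{equation}\label{jump}
h_0=\frac{D+N-1}{\binom N2},\qquad N\ge2,
\end{equation}
for which some nonzero symmetric polynomial in $N$ particles, homogeneous of degree $D$, obeys Eq.(\ref{C}) for all $h<h_0$. These are jumping numbers of $\Delta$ in the sense of Ref.\cite{R15}. The corresponding spin $s=1-h_0/2$ belongs to the Farey series $F_{N(N-1)}$.

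For example, a constant gives $2/N\in{\cal D}_r$ for $N\ge2$. If the particles $1,2$ occupy one level and $3,4$ another, the polynomial $(z_1-z_3)(z_2-z_4)+(z_1-z_4)(z_2-z_3)$ gives $5/6\in{\cal D}_r$ for $r\ge2$.

\medskip\noindent{\bf Theorem 3}: {\it For any $1\le r\le\infty$ and any internal energies with $X<\infty$, the following hold.

(a) For every $t>0$, the function $h\mapsto A_h(t)$ is non-increasing and right continuous. Its set of discontinuities is exactly ${\cal D}_r$.

(b) For every $\xi>27X/4$, the free energy ${\cal F}$ at fixed $\xi$ has the same set of discontinuities.

(c) Every interval $(h,h']\subset(0,2)$ with $h'-h>1/r$ meets ${\cal D}_r$. In particular, for $r=\infty$ the function $A_h(t)$ is strictly decreasing in $h$, discontinuous on a dense set of rationals, and continuous at every irrational. For $2\le r<\infty$, the set ${\cal D}_r$ misses $(1,1+1/r]$ and accumulates at $1+1/r$.

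(d) For $Xt<1/250$, the change of $\ln A_h(t)$ over any interval of $h$ is the sum of its jumps.}

{\it Proof of (a).} The space counted by $Z_M$ depends on $h$ only through Eq.(\ref{C}). So $Z_M$ is a non-increasing, right continuous step function of $h$. By Eq.(\ref{bracket}), $M^{-1}\ln Z_M\to\ln A_h$ locally uniformly in $h$. Hence $A_h$ is non-increasing and right continuous, and it is continuous wherever all the $Z_M$ are.

Suppose that a symmetric polynomial obeys Eq.(\ref{C}) for all $h<h_0$ but not at $h_0$. Then for some $S$ its order is exactly $D=h_0\binom{|S|}2-|S|+1$. Fix the labels of the particles outside $S$ and expand in their coordinates. Expand further in the centre of mass of $S$, and into homogeneous parts in the relative coordinates. All coefficients obey Eq.(\ref{C}) for $h<h_0$, and one of them is nonzero of degree $D$. Thus $h_0\in{\cal D}_r$. It follows that $A_h$ is continuous outside ${\cal D}_r$.

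Conversely, let $h_0\in{\cal D}_r$. We must show that a jump at a fixed particle number survives the thermodynamic limit. Let $P_0$ be a polynomial as in Eq.(\ref{jump}), with $N_0$ particles, degree $D_0$ and a definite content of weight $x>0$. It violates Eq.(\ref{C}) at $h_0$. For $|S|=j$, each of its monomials has
\[
\sum_{i\in S}\lambda_i\ge h_0\binom j2-j+1 .
\]
At $h=h_0$, the right side of Eq.(\ref{rod}) equals $h_0\binom j2-j+j/N_0$. So Eq.(\ref{rod}) is strict for $0<j<N_0$, and for $j=N_0$ it is an identity in $h$. Therefore $P_0$ is counted by $c_{N_0,D_0}$ for all $h<h_0$ close to $h_0$.

Fix such an $h$. Define $c'_{N,D}\le c_{N,D}$ by keeping $h$ in Eq.(\ref{rod}) but imposing Eq.(\ref{C}) at $h_0$. Let $Z'_M$ be the partition function of the same rods with weights $c'$. The last statement of Lemma 2, used as in the proof of Theorem 1, gives
\[
Z'_M\ge Z_M\big|_{h_0}\ge A_{h_0}^M .
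\]
Also $c-c'\ge x$ for the rod $(N_0,D_0)$ and for all its integer translates.

Now expand $Z_M|_h$ by writing $c=c'+(c-c')$ for each rod, and keep only terms in which one rod carries $c-c'$. Put $L=2N_0+5$. For $1\le j<M-L$, a translate of $(N_0,D_0)$ fits between $J_j$ and $J_{M-L-j}+j+L$, and different $j$ give different translates. Hence
\[
A_h^{M+3}\ge Z_M\big|_h\ge x\,t^{N_0}\sum_{j=1}^{M-L-1}Z'_jZ'_{M-L-j}\ge(M-L-1)\,x\,t^{N_0}A_{h_0}^{M-L}.
\]
Choose $M$ so that $(M-L-1)\,x\,t^{N_0}\ge2A_{h_0}^{L+3}$. This choice does not depend on $h$, and it gives
\[
\lim_{h\uparrow h_0}A_h(t)\ge2^{1/(M+3)}A_{h_0}(t).
\]

{\it Proof of (b).} Dropping Eq.(\ref{C}) gives $A_h\le(1-Xt)^{-1}$ for $Xt<1$. At $t=1/(3X)$ we thus have $A_h^h/t\le27X/4<\xi$ for every $h$. As $h\to h_0$ from below or above, $A_h$ converges to a limit $A_-$ or $A_+$, locally uniformly in $t$ by convexity. The concave function $\ln(t/A_\pm^{h_0})$ of $\ln t$ crosses the level $-\ln\xi$ strictly, at a unique point $t_\pm$. So the solution $t$ of Eq.(\ref{new2}) converges to $t_\pm$.

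If $h_0\notin{\cal D}_r$, then $A_-=A_+$ and ${\cal F}$ is continuous at $h_0$. If $h_0\in{\cal D}_r$, then $A_->A_+$ everywhere. Hence $t_->t_+$ and $A_-(t_-)>A_+(t_+)$.

{\it Proof of (c).} It is enough to treat finite $r$, since ${\cal D}_r\subset{\cal D}_\infty$. We construct dense states by the standard device of inserting a pole in H\"ormander's weight\cite{R8}.

Put $\ell$ particles in each level, so $N=r\ell$, and fix a point $z^0\in\Omega$. Let $y_\alpha\in{\mathbb C}^\ell$ be the elementary symmetric functions of the coordinates in level $\alpha$, minus their values at $z^0$. The vector $y=(y_1,\dots,y_r)$ vanishes only on the finite orbit of $z^0$, and it gives local coordinates there. Define
\[
e^\psi=|y|^2\prod_\alpha|y_\alpha|^{2(\ell-1/r)}\le C\prod_i(1+|z_i|^2)^{\ell+1}.
\]
The function $\psi$ is plurisubharmonic. In the variables $y$, $e^{-\psi}$ is homogeneous of degree $-2N$, so it is not integrable at $y=0$. It is locally integrable at $y\ne0$.

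Take $F=\chi(|y|/\eta)$ with $\eta$ small. Apply Eq.(\ref{hor}) with $\kappa=1$ and
\[
w=e^{-\psi}|\Delta|^{-2h}\prod_i(1+|z_i|^2)^{-1}.
\]
The solution $u$ is holomorphic near $z^0$, and it must vanish there because $e^{-\psi}$ is not integrable. Thus $P=F-u$ is holomorphic and nonzero. By the bound on $e^\psi$, it belongs to $V_N(-1,\ell+1)$.

This $P$ is counted by $Z_M$ with $M=\lceil\ell+1+h(N-1)\rceil$. If it also obeyed Eq.(\ref{C}) at $h'$, then Eq.(\ref{fit}) would give
\[
(h'-h)(r\ell-1)<\ell+3 .
\]
This is false for large $\ell$ when $h'-h>1/r$. So $P$ ceases to obey Eq.(\ref{C}) at some $h_0\in(h,h']$, and $h_0\in{\cal D}_r$ by the proof of (a).

For $2\le r<\infty$, the spaces are constant on $[1,1+1/r]$, as shown before Eq.(\ref{wu}). They contain $\Delta\prod_\alpha\Delta_\alpha$, where $\Delta_\alpha$ is the Vandermonde product of the $\ell$ particles in level $\alpha$. Its degree is $(1+1/r)N^2/2+O(N)$. For any $h'>1+1/r$ it violates Eq.(\ref{C}) when $\ell$ is large, so ${\cal D}_r$ meets $(1+1/r,h']$.

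{\it Proof of (d).} By Eq.(\ref{rod}), the exponents in a rod take at most $2N$ values. Hence
\[
c_{N,D}\le\binom{3N-1}{N}X^N\le(8X)^N .
\]
A given rod with $N$ particles meets at most $5NN'^2$ rods with $N'$ particles. For complex $t$ with $X|t|\le1/250$ we have $5\sum_{N'}N'^2(8eX|t|)^{N'}<1$. Consequently
\[
\sum c_{N',D'}\,|t|^{N'}e^{N'}\le N,
\]
where the sum is over the rods meeting the given one. This is the Koteck\'y--Preiss condition\cite{R16}. It implies that $Z_M\ne0$ and $|\ln Z_M|\le CM$ on this disc, with $C$ independent of $h$ and $M$.

By Vitali's theorem and Cauchy's estimate,
\[
\ln A_h=\sum_Nb_N(h)\,t^N,\qquad |b_N(h)|\le C(250X)^N .
\]
The coefficient $b_N$ is the limit of $M^{-1}[t^N]\ln Z_M$, so it depends on $h$ only through Eq.(\ref{C}) for $|S|\le N$. It is therefore a step function with at most $N^3$ jumps. For $Xt<1/250$ the series converges in total variation, and its sum is a pure jump function. $\Box$

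\medskip
Since $-\ln\Theta=\int_\xi^\infty n\,d\xi'/\xi'$, the distribution function itself changes abruptly at each point of ${\cal D}_r$. For several levels, part (c) also shows that the exclusion law (\ref{wu}) is sharp: it fails immediately beyond $h=1+1/r$.

These results concern the self-dual Hamiltonian (\ref{ham}) in the strong-field limit. They do not conflict with the continuity in the statistics parameter proved by Ataei, Fournais and Solovej\cite{R17}, which concerns the zero-field ground-state energy with a repulsive contact condition. We have not determined whether ${\cal D}_\infty$ contains every rational in $(0,2)$, or whether ${\cal D}_r$ is dense in some interval for a finite $r$.

\begin{thebibliography}{99}
\bibitem{R1} W. da Cruz, {\it A quantum-geometrical description of the statistical laws of nature}, arXiv preprint (March 2003); see also Int. J. Mod. Phys. {\bf A15} (2000), 3805, and Chaos, Solitons and Fractals {\bf 17} (2003), 975.
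\bibitem{R2} F. D. M. Haldane, Phys. Rev. Lett. {\bf 67} (1991), 937; Y.-S. Wu, Phys. Rev. Lett. {\bf 73} (1994), 922.
\bibitem{R3} A. Dasni\`eres de Veigy and S. Ouvry, Phys. Rev. Lett. {\bf 72} (1994), 600; D. Li and S. Ouvry, Nucl. Phys. {\bf B430} (1994), 563.
\bibitem{R4} S. B. Isakov, S. Mashkevich and S. Ouvry, Nucl. Phys. {\bf B448} (1995), 457.
\bibitem{R5} S. Ouvry and A. P. Polychronakos, Phys. Rev. {\bf E107} (2023), L062102.
\bibitem{R6} N. Doroud, D. Tong and C. Turner, {\it On superconformal anyons}, arXiv:1511.01491.
\bibitem{R7} R. Jackiw and S.-Y. Pi, Phys. Rev. Lett. {\bf 64} (1990), 2969.
\bibitem{R8} L. H\"ormander, Acta Math. {\bf 113} (1965), 89; J.-P. Demailly, {\it Complex Analytic and Differential Geometry}, Chapter VIII.
\bibitem{R9} C. De Concini and C. Procesi, Selecta Math. {\bf 1} (1995), 459; M. Musta\c{t}\u{a}, Trans. Amer. Math. Soc. {\bf 358} (2006), 5015; Z. Teitler, Proc. Amer. Math. Soc. {\bf 136} (2008), 1575.
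\bibitem{R10} T. P\u{a}durariu and Y. Toda, {\it Quasi-BPS categories for symmetric quivers with potential}, arXiv:2309.08425.
\bibitem{R11} P. Belkale, N. Fakhruddin and S. Mukhopadhyay, {\it Motivic factorisation of KZ local systems and deformations of representation and fusion rings}, arXiv:2309.16993.
\bibitem{R12} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Int. Math. Res. Not. {\bf 2002}, 1223.
\bibitem{R13} N. Read and E. Rezayi, Phys. Rev. {\bf B59} (1999), 8084.
\bibitem{R14} T. R. Ramadas, Ann. of Math. {\bf 169} (2009), 1; see also P. Belkale, J. Math. Pures Appl. {\bf 98} (2012), 367.
\bibitem{R15} N. Budur and M. Saito, Math. Ann. {\bf 347} (2010), 545.
\bibitem{R16} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103} (1986), 491.
\bibitem{R17} A. Ataei, S. Fournais and J. P. Solovej, {\it Existence and continuity of the thermodynamic limit for anyons}, arXiv:2612.39050.
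\end{thebibliography}
\end{document}
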